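\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\en}[1]{\Gamma_{p}\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\VM}{\ensuremath{\mathrm{VM}_{p}}}
\newcommand{\VD}{\ensuremath{\mathrm{VD}}}
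\newcommand{\PI}{\ensuremath{\mathrm{PI}_{p}(\Psi)}}
\newcommand{\CAP}{\ensuremath{\mathrm{Cap}_{p}(\Psi)_{\leq}}}

\title{An elementary proof of the dichotomy for\\
walk dimension and vanishing curve modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that, for a local $p$-energy with a Poincar\'e inequality and a
capacity upper bound governed by a scale function $\Psi$, the behaviour of
$\Psi(r)/r^{p}$ as $r\downarrow0$ decides whether some curve family has positive
$p$-modulus. We give a short proof of both halves of this theorem from the
definitions and basic measure theory. It uses no cutoff Sobolev inequality, no
Cheeger energy and no identity between modulus and capacity. It also removes the
chain condition and all regularity assumptions on $\Psi$, and it covers $p=1$.
\end{abstract}

\section{Introduction}

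A metric measure space can contain many rectifiable curves and still have too
few for its measure to detect. On the standard Sierpi\'nski carpet, for instance,
all curve families have zero $p$-modulus \cite[Proposition~4.3.3]{MT10}, so the
Sobolev theory based on upper gradients is trivial. Spaces of this kind often
carry other $p$-energies, whose Poincar\'e inequalities scale like $r^{\beta}$
with a \emph{walk dimension} $\beta>p$. Chen \cite{Che26} showed that these two
features go together, and gave the first one the following name.

\begin{definition}
The \emph{vanishing $p$-modulus property} \VM{} holds for $(X,d,m)$ when the
family of all nonconstant curves in $X$, and hence each of its subfamilies, has
$p$-modulus zero.
\end{definition}

The purpose of this paper is to prove Chen's main theorem by elementary means,
in the following form. Its hypotheses are explained in Section~\ref{s.pre}.

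\begin{theorem}\label{t.main}
Let $p\in[1,\infty)$ and let $\Psi:(0,\infty)\to(0,\infty)$ be any function. Let
$(X,d,m,\sE_p,\sF_p,\Gamma_p)$ be a regular local $p$-Dirichlet space with
$(X,d)$ complete, and assume \VD{} and \PI.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it.1} If $\liminf_{r\downarrow0}\Psi(r)/r^{p}=0$, then \VM{} holds.
\item\label{it.2} If \CAP{} holds and $\limsup_{r\downarrow0}\Psi(r)/r^{p}>0$,
then \VM{} fails.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.2]{Che26}. There $p>1$, the function $\Psi$ is an
increasing homeomorphism with two-sided power bounds, and part~\ref{it.2} is
stated under the chain condition and with $\liminf$ in place of $\limsup$.

The proof in \cite{Che26} relies on several substantial results.
Part~\ref{it.1} uses the $\Gamma$-convergence theorem for discrete energies and
the identification of weak gradients in \cite{ACDM15}, and then the equality of
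modulus and capacity. Part~\ref{it.2} starts from Eriksson-Bique's solution of
the resistance conjecture \cite{EB26}, which supplies a cutoff Sobolev
inequality. Yang's theorems \cite{Yan25} then control the energy measures of
Lipschitz functions. A change to a geodesic metric, a covering argument from
\cite{HK98}, and the theorem of \cite{EBPC24} that capacity can be computed with
locally Lipschitz functions and gradients finish the proof.

We need none of these results. For part~\ref{it.1}, we add up mean oscillations
of continuous functions in $\sF_p$ at suitable scales. The sum lies in $L^p$ and
has infinite integral along every curve. For part~\ref{it.2}, we turn an
admissible density $\rho$ for the curves joining two sets $E$ and $F$ into a test
function for the capacity of $(E,F)$. This function is built from finitely many
cutoffs of one small radius $r$, and its energy is at most
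$Cr^{p}\Psi(r)^{-1}\int\rho^{p}\dif m$. The Poincar\'e inequality on a single
ball bounds this energy from below. Since we work at one scale, we never take a
limit in $\sF_p$, and we do not need to know whether Lipschitz functions have
finite energy.

The individual steps have precedents. Telescoping averages along a curve, as in
Lemma~\ref{l.osc}, is a classical way to obtain upper gradients; see
\cite{KM98,ACDM15}. Lemma~\ref{l.chain} is a version of the compactness argument
of Heinonen and Koskela \cite{HK98}, which was developed for discrete paths in
\cite{EBPC24,CC24}. The closest model for part~\ref{it.2} is Murugan's argument
in \cite{Mur20}, which interpolates a chain distance on a net by a partition of
unity and tests it in the Poincar\'e inequality. See also
\cite[Section~4]{AEB26}, where the same hypotheses are used to estimate discrete
moduli. We weight the chain distance by $\rho$, and we interpolate by the
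layer-cake formula, so that no partition of unity has to be constructed.

One input of the proof in \cite{Che26}, taken from \cite{Yan25}, is that
$\Psi(r)$ is comparable to $r^{p}$ at small scales in the situation of
part~\ref{it.2}. Here this comes out as a consequence.

\begin{corollary}\label{c.dic}
In the setting of Theorem~\ref{t.main}, assume also \CAP. Then exactly one of
the following occurs:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \VM{} holds, and $\Psi(r)/r^{p}\to0$ as $r\downarrow0$;
\item \VM{} fails, and
$0<\liminf_{r\downarrow0}\Psi(r)/r^{p}\leq\limsup_{r\downarrow0}\Psi(r)/r^{p}<\infty$.
\end{enumerate}
\end{corollary}

Section~\ref{s.proof} contains the proof of Theorem~\ref{t.main}, and
Section~\ref{s.app} that of Corollary~\ref{c.dic}. For the applications of the
theorem to Newtonian spaces and conformal dimension, we refer to \cite{Che26}.

\begin{notation}
Balls $B(x,r)$ are open, and $u_B=\fint_B u\dif m$ is the mean of $u$ over $B$.
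The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $\|\cdot\|_p$
is the norm of $L^p(X,m)$. We write $a\lesssim b$ if $a\leq Cb$ with $C$
depending only on $p$ and on the constants in whichever of \VD, \PI{} and \CAP{}
are being assumed.
\end{notation}

\subsection{Preliminaries}\label{s.pre}

Throughout, $(X,d)$ is a complete separable metric space with at least two
points, and $m$ is a Radon measure with the \emph{volume doubling property}
\begin{equation}\tag*{\VD}
0<m(B(x,2r))\leq C_{\mathrm{VD}}\,m(B(x,r))<\infty\qquad(x\in X,\ r>0).
\end{equation}
Bounded sets are then totally bounded, so closed bounded sets are compact.

Our conventions for curves and modulus are those of \cite[Chapter~5]{HKST15}.
Curves are nonconstant. A Borel function $\rho:X\to[0,\infty]$ is
\emph{admissible} for a curve family if $\int_\gamma\rho\dif s\geq1$ for each
locally rectifiable member $\gamma$. The \emph{$p$-modulus} of the family is the
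infimum of $\|\rho\|_p^p$ over admissible $\rho$. We write $\Mod_p(E,F)$ for the
$p$-modulus of the curves joining $E$ to $F$. A \emph{$\delta$-chain} is a
sequence $x_0,\dots,x_N$, with $N\geq0$, such that $d(x_{i-1},x_i)<\delta$ for
$1\leq i\leq N$.

Regular local $p$-Dirichlet spaces were introduced in \cite{EBM25}; the axioms
are also listed in \cite[Section~1.1]{Che26}. We use only the following part of
the definition. The set $\sF_p$ is a linear subspace of $L^p(X,m)$, each
$f\in\sF_p$ has a finite Borel measure $\en{f}$ of total mass $\sE_p(f)$, and:
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=*]
\item\label{D.norm} for each Borel set $S$, the map $f\mapsto\en{f}(S)^{1/p}$ is
a seminorm on $\sF_p$;
\item\label{D.trunc} if $f\in\sF_p$, then $(f\vee0)\wedge1\in\sF_p$ and
$\en{(f\vee0)\wedge1}\leq\en{f}$;
\item\label{D.loc} if $f\in\sF_p$ is $m$-a.e.\ constant on an open set $U$, then
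$\en{f}(U)=0$;
\item\label{D.reg} $\sF_p\cap C_c(X)$ is uniformly dense in $C_c(X)$.
\end{enumerate}

\begin{definition}
The \emph{Poincar\'e inequality} \PI{} asks for constants $C_{\mathrm{PI}}>0$
and $\Lambda\geq1$ with
\[
\int_{B(x,r)}|u-u_{B(x,r)}|^p\dif m\leq C_{\mathrm{PI}}\Psi(r)\,\en{u}(B(x,\Lambda r))
\qquad(u\in\sF_p,\ x\in X,\ r>0).
\]
For disjoint nonempty Borel sets $E$ and $F$, put
\[
\Capa_p(E,F):=\inf\{\sE_p(u): u\in\sF_p,\ u=1\text{ a.e.\ on }E,\ u=0\text{ a.e.\ on }F\}.
\]
The \emph{capacity upper bound} \CAP{} asks for constants $C_{\mathrm{cap}}>0$
and $A>1$ with
\[
\Capa_p\bigl(B(x,r),X\setminus B(x,Ar)\bigr)\leq C_{\mathrm{cap}}\frac{m(B(x,r))}{\Psi(r)}
\qquad\text{whenever }B(x,Ar)\neq X.
\]
\end{definition}

\begin{remark}
This is the usual form of \CAP. In \cite{Che26} the values $0$ and $1$ are
interchanged in the definition of capacity. Read literally, that version implies
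ours. Indeed, it provides an $L^p$ function equal to $1$ outside a ball, so
$m(X)<\infty$. Fix $o\in X$. If $s=d(o,x)\geq1$, then \VD{} gives
\[
m(B(o,1))\leq C_{\mathrm{VD}}^2\,m(B(x,s/2))\leq C_{\mathrm{VD}}^2\,m(X\setminus B(o,s/2)).
\]
Hence $s$ is bounded and $X$ is compact. By \ref{D.trunc}--\ref{D.reg}, the
constant $1$ then lies in $\sF_p$ and has zero energy, so $u\mapsto1-u$
preserves energy.
\end{remark}

Finally, we recall the Vitali--Carath\'eodory theorem \cite[Section~4.2]{HKST15}:
if $g:X\to[0,\infty]$ is $p$-integrable and $\varepsilon>0$, then there is a
lower semicontinuous $\rho:X\to[0,\infty]$ with $\rho\geq g$ everywhere and
$\|\rho\|_p\leq\|g\|_p+\varepsilon$.

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

We begin with part~\ref{it.1}. For $u\in\sF_p\cap C_c(X)$ and $r>0$, set
\[
g_r[u](x):=\frac1r\fint_{B(x,r)}|u-u_{B(x,r)}|\dif m,\qquad x\in X.
\]
This is a Borel function of $x$ by Fubini's theorem.

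\begin{lemma}\label{l.osc}
Assume \PI, and let $u\in\sF_p\cap C_c(X)$. Then
\begin{equation}\label{e.small}
\|g_r[u]\|_p^p\lesssim\frac{\Psi(r)}{r^p}\,\sE_p(u)\qquad(r>0),
\end{equation}
and every rectifiable curve $\gamma$ with endpoints $a$ and $b$ satisfies
\begin{equation}\label{e.large}
|u(a)-u(b)|\leq8C_{\mathrm{VD}}^2\liminf_{r\downarrow0}\int_\gamma g_r[u]\dif s.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, \PI{} and Fubini's theorem,
\[
\|g_r[u]\|_p^p
\lesssim\frac{\Psi(r)}{r^p}\int_X\frac{\en{u}(B(x,\Lambda r))}{m(B(x,r))}\dif m(x)
=\frac{\Psi(r)}{r^p}\int_X\int_{B(y,\Lambda r)}\frac{\dif m(x)}{m(B(x,r))}\dif\en{u}(y).
\]
For $x\in B(y,\Lambda r)$, \VD{} gives $m(B(y,\Lambda r))\lesssim m(B(x,r))$.
So the inner integral is $\lesssim1$, which proves \eqref{e.small}.

If $d(x,y)\leq r/2$, then $B(y,r/2)\subset B(x,r)\subset B(y,2r)$, and therefore
\begin{equation}\label{e.means}
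|u_{B(y,r/2)}-u_{B(x,r)}|\leq C_{\mathrm{VD}}^2\,r\,g_r[u](x).
\end{equation}
For $r$ smaller than the length of $\gamma$, cut $\gamma$ into consecutive
subcurves with lengths in $[r/4,r/2]$. Let $\sigma$ be one of them, with
endpoints $y$ and $y'$. For each point $x$ of $\sigma$, \eqref{e.means} applies
to both $y$ and $y'$. Averaging over $x$ with respect to arc length gives
\[
|u_{B(y,r/2)}-u_{B(y',r/2)}|\leq8C_{\mathrm{VD}}^2\int_\sigma g_r[u]\dif s.
\]
Sum over $\sigma$ and let $r\downarrow0$. Since $u$ is continuous,
\eqref{e.large} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}-\ref{it.1}]
There is a sequence $(u_j)_{j\geq1}$ in $\sF_p\cap C_c(X)$ that separates the
points of $X$. To obtain one, use \ref{D.reg} to approximate within $1/4$ each
function $(1-d(\cdot,z)/s)\vee0$, where $z$ runs through a countable dense set
and $s$ through the positive rationals.

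By \eqref{e.small} and the assumption on $\Psi$, for all $j,k\geq1$ we can
choose $r_{j,k}\in(0,1/k)$ with $\|g_{r_{j,k}}[u_j]\|_p\leq2^{-j-k}$. Then
\[
\rho:=\sum_{j,k\geq1}g_{r_{j,k}}[u_j]\qquad\text{satisfies}\qquad\|\rho\|_p\leq1.
\]
Any locally rectifiable curve $\gamma$ has a rectifiable subcurve $\sigma$ with
distinct endpoints, and some $u_j$ separates these endpoints. By
\eqref{e.large}, the integrals $\int_\sigma g_{r_{j,k}}[u_j]\dif s$ do not tend
to $0$ as $k\to\infty$. Hence $\int_\gamma\rho\dif s=\infty$. So for each
$\varepsilon>0$ the function $\varepsilon\rho$ is admissible for the family of
all curves, and this family has $p$-modulus zero.
\end{proof}

We turn to part~\ref{it.2}. For $\rho:X\to[0,\infty]$ and $\delta>0$, write
\[
\rho_\delta(x):=\inf_{B(x,\delta)}\rho.
\]
The next lemma transfers admissibility from curves to fine chains.

\begin{lemma}\label{l.chain}
Let $E$ and $F$ be disjoint nonempty closed sets, and let $K$ be compact. Let
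$\rho:X\to(0,\infty]$ be lower semicontinuous, with $\int_\gamma\rho\dif s>1$ for
every rectifiable curve $\gamma$ joining $E$ to $F$. If $\delta>0$ is small
enough, then every $\delta$-chain $x_0,\dots,x_N$ in $K$ with
$\dist(x_0,E)<\delta$ and $\dist(x_N,F)<\delta$ satisfies
\[
\delta\sum_{i=1}^N\rho_\delta(x_i)\geq1.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\delta_n\downarrow0$, with $\delta_n\leq1$, and
$\delta_n$-chains $x^n_0,\dots,x^n_{N_n}$ that violate the conclusion. Put
$L_n:=N_n\delta_n$, and define step functions $\gamma_n:[0,\infty)\to K$ by
$\gamma_n(t):=x^n_{\lceil t/\delta_n\rceil\wedge N_n}$. Then
\begin{equation}\label{e.step}
d(\gamma_n(s),\gamma_n(t))\leq|s-t|+\delta_n
\qquad\text{and}\qquad
\int_0^{L_n}\rho_{\delta_n}(\gamma_n(t))\dif t<1.
\end{equation}
Being positive and lower semicontinuous, $\rho$ has a positive lower bound on
the compact set $\{\dist(\cdot,K)\leq1\}$. Hence $(L_n)$ is bounded. Pass to a
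diagonal subsequence along which $L_n\to L$ and $\gamma_n(t)$ converges for each
rational $t\geq0$. By the first inequality in \eqref{e.step}, $\gamma_n$ then
converges at every $t\geq0$ to a $1$-Lipschitz map $\gamma$, with
$\gamma(0)\in E$ and $\gamma(L)=\lim_n\gamma_n(L_n)\in F$.

The balls $B(\gamma_n(t),\delta_n)$ eventually lie in any given neighbourhood of
$\gamma(t)$, so lower semicontinuity gives
$\rho(\gamma(t))\leq\liminf_n\rho_{\delta_n}(\gamma_n(t))$. Since $\gamma$ is
$1$-Lipschitz, Fatou's lemma and \eqref{e.step} yield
\[
\int_{\gamma|_{[0,L]}}\rho\dif s\leq\int_0^L\rho(\gamma(t))\dif t\leq1,
\]
contrary to the assumption on $\rho$.
\end{proof}

The following estimate is the main step. It does not use the Poincar\'e
inequality.

\begin{proposition}\label{p.cap}
Assume \CAP. Let $E$ and $F$ be disjoint nonempty closed sets such that
$X\setminus F$ is bounded. Then
\begin{equation}\label{e.capmod}
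\limsup_{r\downarrow0}\Bigl(\frac{\Psi(r)}{r^p}\Capa_p(E,F)\Bigr)\lesssim\Mod_p(E,F).
\end{equation}
\end{proposition}

\begin{proof}
Given an admissible density in $L^p$, add to it an everywhere positive Borel
function of small $L^p$ norm, and apply the Vitali--Carath\'eodory theorem. The
result satisfies the assumptions of Lemma~\ref{l.chain}, and its norm is as close
as we wish to the original one. It therefore suffices to fix $\rho\in L^p(X,m)$
as in that lemma and to prove that
\begin{equation}\label{e.goal}
\Capa_p(E,F)\lesssim\frac{r^p}{\Psi(r)}\int_X\rho^p\dif m
\qquad\text{for all small }r>0.
\end{equation}
Let $K$ be the closure of $X\setminus F$; it is compact and contains $E$. Put
$\delta:=(A+1)r$, and let $r$ be so small that Lemma~\ref{l.chain} applies and
$2Ar<\diam X$.

\smallskip\noindent\emph{Step 1: cutoffs on a net.}
Let $V\subset K$ be a maximal set of points with mutual distances at least $r$.
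Then $V$ is finite, the balls $B_z:=B(z,r)$, $z\in V$, cover $K$, and the balls
$B(z,r/2)$ are disjoint. By \CAP{} and \ref{D.trunc}, there are
$\varphi_z\in\sF_p$ with
\[
0\leq\varphi_z\leq1,\quad\varphi_z=1\text{ on }B_z,\quad
\varphi_z=0\text{ off }B(z,Ar),\quad\sE_p(\varphi_z)\lesssim\frac{m(B_z)}{\Psi(r)}.
\]
We choose representatives for which these pointwise conditions hold without
exceptional sets. For $y,z\in V$, write $y\sim z$ if $d(y,z)<\delta$. Then
$\varphi_y$ vanishes on $B_z$ unless $y\sim z$. The disjoint balls $B(y,r/2)$
with $y\sim z$ lie in $B(z,2\delta)$, and by \VD{} each has measure comparable to
$m(B(z,2\delta))$. So their number is $\lesssim1$, and \ref{D.loc} and \VD{} give
\begin{equation}\label{e.M}
M_z:=\sum_{y\in V}\en{\varphi_y}(B_z)^{1/p}
\leq\sum_{y\sim z}\sE_p(\varphi_y)^{1/p}
\lesssim\Bigl(\frac{m(B(z,r/2))}{\Psi(r)}\Bigr)^{1/p}.
\end{equation}

\smallskip\noindent\emph{Step 2: the test function.}
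For $z\in V$, let $f(z)\in[0,\infty]$ be the infimum of
$\delta\sum_{i=1}^N\rho_\delta(x_i)$ over all $\delta$-chains $x_0,\dots,x_N$ in
$V$ with $\dist(x_0,E)<\delta$ and $x_N=z$, where $\inf\emptyset=\infty$. Then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item\label{f.E} $f(z)=0$ if $\dist(z,E)<\delta$, by taking $N=0$;
\item\label{f.F} $f(z)\geq1$ if $\dist(z,F)<\delta$, by Lemma~\ref{l.chain};
\item\label{f.lip} $f(z)\leq f(y)+\delta\rho_\delta(z)$ if $y\sim z$, by
appending $z$ to a chain that ends at $y$.
\end{enumerate}
Note that $\rho_\delta(z)<\infty$ because $\rho\in L^p(X,m)$. Define
\[
\psi_t:=1\wedge\sum_{y\in V:\,f(y)\leq t}\varphi_y\quad(0\leq t<1),
\qquad u:=\int_0^1\psi_t\dif t.
\]
Each $\psi_t$ lies in $\sF_p$ by \ref{D.trunc}. As $V$ is finite, $t\mapsto\psi_t$
is a step function, so the integral is a finite convex combination and
$u\in\sF_p$.

Each $x\in E$ lies in some $B_z$, and $f(z)=0$ by \ref{f.E}; thus $u(x)=1$. If
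$x\in F$ and $\varphi_y(x)\neq0$, then $\dist(y,F)<\delta$, so by \ref{f.F} the
function $\varphi_y$ occurs in no $\psi_t$; thus $u(x)=0$. Consequently
$\Capa_p(E,F)\leq\sE_p(u)$.

\smallskip\noindent\emph{Step 3: its energy.}
Fix $z\in V$. If $t\geq f(z)$, then $\psi_t=1$ on $B_z$. If
$t<f(z)-\delta\rho_\delta(z)$, then $f(y)>t$ for all $y\sim z$ by \ref{f.lip},
so $\psi_t=0$ on $B_z$. In both cases $\en{\psi_t}(B_z)=0$ by \ref{D.loc}. The
remaining values of $t$ form an interval, possibly empty, of length at most
$\delta\rho_\delta(z)$. For these, \ref{D.norm} and \ref{D.trunc} give
$\en{\psi_t}(B_z)^{1/p}\leq M_z$. Using \ref{D.norm} once more, we get
\[
\en{u}(B_z)^{1/p}\leq\int_0^1\en{\psi_t}(B_z)^{1/p}\dif t\leq\delta\rho_\delta(z)M_z.
\]
Moreover, $\en{u}(X\setminus K)=0$ by \ref{D.loc}, since $X\setminus K$ is an
open subset of $F$. Hence, by \eqref{e.M},
\[
\sE_p(u)\leq\sum_{z\in V}\en{u}(B_z)
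\lesssim\frac{r^p}{\Psi(r)}\sum_{z\in V}\rho_\delta(z)^p\,m(B(z,r/2))
\leq\frac{r^p}{\Psi(r)}\int_X\rho^p\dif m.
\]
The last inequality holds because the balls $B(z,r/2)$ are disjoint and
$\rho\geq\rho_\delta(z)$ on $B(z,r/2)$. This proves \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}-\ref{it.2}]
Take distinct points $a,b\in X$, put $R:=d(a,b)/3$, and let
\begin{equation}\label{e.EF}
E:=\{x\in X:d(a,x)\leq R\},\qquad F:=X\setminus B(a,2R).
\end{equation}
The ball $B:=B(a,4R)$ contains both $B(a,R)\subset E$ and $B(b,R)\subset F$.
Suppose that $u\in\sF_p$ equals $1$ a.e.\ on $E$ and $0$ a.e.\ on $F$. Then
$|u-u_B|\geq1/2$ a.e.\ on at least one of these two smaller balls, so \PI{} gives
\[
2^{-p}\bigl(m(B(a,R))\wedge m(B(b,R))\bigr)
\leq\int_B|u-u_B|^p\dif m\leq C_{\mathrm{PI}}\Psi(4R)\,\sE_p(u).
\]
Hence $\Capa_p(E,F)>0$. Since $\limsup_{r\downarrow0}\Psi(r)/r^p>0$,
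Proposition~\ref{p.cap} shows that $\Mod_p(E,F)>0$. Thus \VM{} fails.
\end{proof}

\section{Application to the scale function}\label{s.app}

\begin{proof}[Proof of Corollary \ref{c.dic}]
If \VM{} holds, then $\limsup_{r\downarrow0}\Psi(r)/r^p=0$ by
Theorem~\ref{t.main}-\ref{it.2}. If \VM{} fails, then
$\liminf_{r\downarrow0}\Psi(r)/r^p>0$ by Theorem~\ref{t.main}-\ref{it.1}.

It remains to see that the upper limit is finite. Let $E$ and $F$ be as in
\eqref{e.EF}. A rectifiable curve from $E$ to $F$ has length at least $R$ before
it first leaves $B(a,2R)$. So $R^{-1}\mathbf{1}_{B(a,2R)}$ is admissible, and
$\Mod_p(E,F)<\infty$. Since $\Capa_p(E,F)>0$, \eqref{e.capmod} gives
$\limsup_{r\downarrow0}\Psi(r)/r^p<\infty$.
\end{proof}

\end{document}
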